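\documentclass{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Optimal Bounds on Correlation Widths in Quantum--Chaotic Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Numerical work has indicated that the Weisskopf estimate $\Gamma_{\rm W}$ is close to the width $\Gamma_{\rm corr}$ of the $S$--matrix autocorrelation function well outside the Ericson regime. For inelastic scattering with orthogonal symmetry we prove upper and lower bounds on $\Gamma_{\rm corr}$ that hold for any number of channels and any transmission coefficients $T_c$. The constants in both bounds are optimal. In particular, $|\Gamma_{\rm corr}-\Gamma_{\rm W}|\le (2d/\pi)\max_c T_c$, with $d$ the mean resonance spacing. We also derive the leading correction to $\Gamma_{\rm W}$, with an error that is uniform from isolated to strongly overlapping resonances. At fixed $\sum_c T_c$ the ratio $\Gamma_{\rm corr}/\Gamma_{\rm W}$ can be arbitrarily small if and only if $\sum_c T_c\le 2$. For elastic scattering we prove $|\Gamma_{\rm corr}-\Gamma_{\rm W}|\le 4d/\pi$.
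\end{abstract}

\maketitle

\section{Purpose}

The scattering amplitudes $S_{ab}(E)$ of compound nuclei, quantum dots and chaotic microwave resonators vary irregularly with the energy $E$. The scale of these variations is the correlation width $\Gamma_{\rm corr}$. It is usually identified with the Weisskopf estimate~\cite{Bla52}
\begin{equation}
\Gamma_{\rm W}=\frac{d}{2\pi}\,T\ ,\qquad T=\sum_{c=1}^{\Lambda}T_c\ ,
\end{equation}
where $d$ is the mean resonance spacing and the $T_c$ are the transmission coefficients of the $\Lambda$ open channels.

In the random--matrix approach (see the review~\cite{Fyo26}) the $S$--matrix correlation function is known as a threefold integral~\cite{Ver85}. That integral yields $\Gamma_{\rm corr}\simeq\Gamma_{\rm W}$ in the Ericson regime $T\gg1$~\cite{Eri63,Ver86} and for many weakly coupled channels~\cite{Har92}. Dietz, Richter and Weidenm\"uller~\cite{Die11} evaluated it numerically for samples of coefficients $T_c$ and found good agreement also for few channels. The remaining deviations were systematic. They were smallest for arbitrarily chosen channels $a,b$ (their case I), positive when $a,b$ were the strongest channels (case II), and negative and largest when $a,b$ were the weakest ones (case III).

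Related analytical results are expansions or approximations. Series valid at short times are given in Refs.~\cite{Ver86,Kui09}. Closest to the present work is Ericson's closed approximation to the correlation function in the time domain~\cite{Eri13}. It exhibits the roles of $T_a+T_b$, of $\sum_cT_c^2$ and of the spectral form factor, but it assumes that no channel dominates and has no error bound. Deviations from $\Gamma_{\rm W}$ have also been calculated when $\Lambda$ is proportional to the number of resonances~\cite{Leh95}, and for conductance correlations at large $\Lambda$~\cite{Ram15}. We know of no bound on $\Gamma_{\rm corr}$ that covers all values of the parameters.

In this paper we prove such bounds. We write $\gamma=2\pi\Gamma_{\rm corr}/d$, $T_{\max}=\max_cT_c$, and
\begin{equation}
Q=\sum_cT_c^2\ ,\qquad T'=T+T_a+T_b\ ,\qquad
\bar T=\frac{Q+T_a^2+T_b^2}{T'}\le T_{\max}\ .
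\end{equation}
Our results are the following. The first three refer to $a\ne b$.

(i) For every $\Lambda\ge2$ and all transmission coefficients,
\begin{equation}
T+(T_a+T_b)-4\bar T\ <\ \gamma\ \le\ T+2(T_a+T_b)\ .
\label{main}
\end{equation}
The coefficients $1$ and $2$ of $T_a+T_b$ and the coefficient $4$ of $\bar T$ cannot be improved.

(ii) With the functions $\kappa_1,\kappa_2$ given in Eq.~(\ref{kappa}) below,
\begin{equation}
\gamma=T+\kappa_1(T)\,(T_a+T_b)-2\kappa_2(T)\,\frac QT
+O\Big(\frac{T_{\max}^2}{T}\Big)\ .
\label{second}
\end{equation}
The constant in the remainder is independent of $\Lambda$ and of all $T_c$. The relative error of the Weisskopf estimate is of first order in $T_{\max}/T$, while that of Eq.~(\ref{second}) is of second order, whether or not the resonances overlap.

(iii) For each $\nu>2$ there is a constant $c_\nu>0$ such that $\gamma\ge c_\nu T$ whenever $T'/\bar T\ge\nu$, and hence whenever $T\ge\nu$. For each fixed $T\le2$ the infimum of $\gamma/T$ is zero.

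(iv) For $a=b$, every $\Lambda\ge1$ and all transmission coefficients, $|\gamma-T|\le8$.

\section{Approach}

We use the same model as Ref.~\cite{Die11}. The scattering matrix is $S(E)=1-2i\pi W^{\rm T}(E-H+i\pi WW^{\rm T})^{-1}W$, where $H$ is drawn from the Gaussian orthogonal ensemble (GOE) and its dimension tends to infinity at fixed $\Lambda$. The average of $S$ is diagonal, and $T_c=1-|\langle S_{cc}\rangle|^2\in(0,1]$. The function
\[
C_{ab}(\ve)=\langle S_{ab}(E-\ve/2)S^*_{ab}(E+\ve/2)\rangle-|\langle S_{ab}\rangle|^2
\]
is complex, so its width requires a convention. In the Ericson regime $|C_{ab}(\ve)|^2$ is proportional to $1/(\ve^2+\Gamma_{\rm W}^2)$. We therefore define $\Gamma_{\rm corr}$ by
\begin{equation}
|C_{ab}(\Gamma_{\rm corr})|^2=\tfrac12\,C_{ab}(0)^2\ .
\label{def}
\end{equation}
Our results hold for every positive solution of Eq.~(\ref{def}).

We first put the integral of Ref.~\cite{Ver85} in compact form. Its variables $\lambda_1,\lambda_2,\lambda$ are renamed $x_1,x_2,-x_0$ and are restricted by symmetry to the domain $-1<x_0<0<x_2<x_1$. For a function $f$ of one variable let
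\[
\tau(f)=\tfrac12f(x_1)+\tfrac12f(x_2)-f(x_0)\ .
\]
Then $\tau(1)=0$, and $\tau(xf)=\sum_it_if(x_i)$ with the positive weights $t_0=-x_0$, $t_1=x_1/2$, $t_2=x_2/2$. We abbreviate $u=T_a$, $v=T_b$ and define, for $0\le w\le1$,
\begin{gather*}
g_w(x)=\frac1{1+wx}\ ,\qquad g=g_ug_v\ ,\qquad V=x(1+x)g\ ,\\
t=\tau(x)\ ,\quad q=\tau(x^2)\ ,\quad \sigma=t+q\ ,\\
n_w=\tau(xg_w)\ ,\quad n=\tau(xg)\ ,\quad J=\tau(V)\ .
\end{gather*}
The variable $t$ is time in units of the Heisenberg time, and $|x_i|\le2t$. With
\begin{gather*}
\mu=\frac{|x_0|(1+x_0)(x_1-x_2)}{2(x_1-x_0)^2(x_2-x_0)^2\sqrt{x_1(1+x_1)x_2(1+x_2)}}\ ,\\
F=\prod_c\frac{1+T_cx_0}{\sqrt{(1+T_cx_1)(1+T_cx_2)}}\ ,
\end{gather*}
we denote the integral of a function $\Phi$ at fixed time by $[\Phi]_t=\int\mu F\Phi\,\delta(t-\tau(x))\,\dd^3x$. The result of Ref.~\cite{Ver85} is $C_{ab}(\ve)=(1+\delta_{ab})\,uv\,\hat p(2\pi\ve/d)$, where
\begin{equation}
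\hat p(\omega)=\int_0^\infty e^{-i\omega t}p(t)\,\dd t\ ,\qquad
p(t)=\big[J+\delta_{ab}(1-u)n_u^2\big]_t\ .
\label{vwz}
\end{equation}
We need two known values of these integrals, obtained in Refs.~\cite{Efe83,Ver86} and collected in Eqs.~(8)--(11) of Ref.~\cite{Eri13}. With the superscript $0$ indicating that $F$ is replaced by unity, they are
\begin{equation}
[\sigma]^0_t=1\ ,\qquad
2t^2[1]^0_t=K(t)=
\begin{cases}2t-t\ln(1+2t)\ ,&t\le1\ ,\\[1mm]
2-t\ln\dfrac{2t+1}{2t-1}\ ,&t\ge1\ .\end{cases}
\label{known}
\end{equation}
The GOE form factor $K$ increases from $0$ to $1$. The function $p$ is positive, and it is integrable because $C_{ab}(0)\le1$. Equations~(\ref{known}) imply $p(0)=1$.

Our strategy is to bound the decay rate $-p'/p$ at all times and to convert these bounds into bounds on $\gamma$. For the first step we integrate by parts, as in the loop equations of random--matrix theory. For a vector field $X=\sum_iX_i\partial_i$ let $\dv X=\mu^{-1}\sum_i\partial_i(\mu X_i)$. We integrate $\sum_i\partial_i(\mu F\chi(t)X_i)$ over the domain, with $\chi$ a test function of compact support in $t>0$. That gives
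\begin{equation}
\frac{\dd}{\dd t}[Xt]_t=[\dv X+X\ln F]_t\ .
\label{parts}
\end{equation}
There are no boundary terms for the fields used below. Indeed, on the support of $\chi$ the functions $FX_0/x_0$, $FX_1$ and $FX_2/x_2$ are bounded, and $x_1-x_0\ge t$ stays away from zero. When the faces $x_0=-1$, $x_0=0$, $x_2=0$ and $x_1=x_2$ are moved inward by $\rho$, the flux through them is therefore $O(\rho^{1/2}|\ln\rho|)$. Moreover, $F(\dv X+X\ln F)$ is bounded by a multiple of $(1+x_0)^{-1}+(x_1-x_2)^{-1}$, which is integrable against $\mu$. Thus $[Xt]_t$ is locally absolutely continuous, and Eq.~(\ref{parts}) holds almost everywhere. In terms of $j_0=-X_0$, $j_1=X_1/2$, $j_2=X_2/2$ we have
\begin{equation}
Xt=\sum_ij_i\ ,\qquad -X\ln F=\sum_c\sum_i\frac{T_c\,j_i}{1+T_cx_i}\ .
\label{loss}
\end{equation}
For $a\neq b$, every such field with $Xt=J$ gives a formula for $p'$. We will choose different fields for the two bounds.

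The fields are built from $D_f=\sum_if(x_i)\partial_i$, which acts as $D_f\tau(h)=\tau(fh')$. For $f=x(1+x)h$, differentiation of $\ln\mu$ gives
\[
\dv D_f=\tau\big(x(1+x)h'\big)+2\,\tau_x\tau_y\Big(\frac{f(x)-f(y)}{x-y}\Big)\ .
\]
Here $\tau$ is applied to each argument, and the quotient equals $f'(x)$ for $y=x$. In particular,
\begin{equation}
\dv D_{x(1+x)}=0\ ,\qquad \dv D_x=-n_1\ ,\qquad \dv D_{x^2(1+x)}=\sigma+2t^2\ .
\label{div1}
\end{equation}
For $h=g_w$ the quotient is $\{1-(1-w)g_w(x)g_w(y)\}/w$. Since $\tau(g_w)=-wn_w$, applying $\tau_x\tau_y$ to it gives $-w(1-w)n_w^2$. Using $(u-v)g=ug_u-vg_v$ and $(u-v)n=un_u-vn_v$, and continuity at $u=v$, we find
\begin{equation}
\begin{split}
-\dv D_V={}&\tau\big(V(ug_u+vg_v)\big)-2uv\,n_un_v\\
&+2n\big\{u(1-u)n_u+v(1-v)n_v\big\}\ .
\end{split}
\label{div2}
\end{equation}

For the second step we need two facts about positive integrable functions $p$ with $p(0)=1$.

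(A) \emph{If $-p'/p\le r$ for all $t$, then $\gamma\le r$.} We have
\[
(r+i\omega)\hat p(\omega)=1+\int_0^\infty(p'+rp)e^{-i\omega t}\dd t\ .
\]
Since $p'+rp\ge0$, the modulus is largest at $\omega=0$. Hence $|\hat p(\omega)/\hat p(0)|^2\le r^2/(r^2+\omega^2)$, which proves (A).

(B) \emph{If $-p'/p\ge r/(1+\theta t)$ for all $t$, with $r>2\theta>0$, then $\gamma>r-2\theta$.} Let $0<\omega\le r-2\theta$. Integration by parts shows that
\[
I[p]:=\int_0^\infty(1-\cos\omega t)(-p'-\omega p)\,\dd t
=\omega\big\{{\rm Re}\,\big((1+i)\hat p(\omega)\big)-\hat p(0)\big\}\ .
\]
It suffices to prove $I[p]>0$, for then $\sqrt2\,|\hat p(\omega)|>\hat p(0)$. We compare $p$ with $p_0=(1+\theta t)^{-r/\theta}$, a decay law familiar from isolated resonances~\cite{Har92}. The ratio $p/p_0$ does not increase, and $r/(1+\theta t)-\omega$ changes sign once, from plus to minus, at some time $t_*$. Therefore
\[
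I[p]\ge\int_0^\infty(1-\cos\omega t)\Big(\frac r{1+\theta t}-\omega\Big)p\,\dd t
\ge\frac{p(t_*)}{p_0(t_*)}\,I[p_0]\ .
\]
Let ${\sf E}$ denote the average over $z>0$ with density proportional to $z^{r/\theta-1}e^{-z/\theta}$. Then $p_0={\sf E}\,e^{-zt}$ and $I[p_0]=\omega^2\,{\sf E}\{(z-\omega)\psi\}$, where $\psi=1/\{z(z^2+\omega^2)\}$. Integration by parts gives ${\sf E}\{(z-r)\psi\}=\theta\,{\sf E}\{z\psi'\}$, which is Stein's identity for the gamma distribution. We combine it with
\[
\frac{z\psi'}{\psi}=-2-\frac{z-\omega}{\omega}+\frac{z(z-\omega)^2}{\omega(z^2+\omega^2)}
\]
and drop the last term. The result is $(1+\theta/\omega)\,{\sf E}\{(z-\omega)\psi\}>(r-2\theta-\omega)\,{\sf E}\psi\ge0$, which proves (B).

\section{Results}

We take $a\ne b$ until stated otherwise. The central inequality, valid for all times, is
\begin{equation}
\sum_c\frac{T_c}{1+2T_ct}+\frac u{1+2ut}+\frac v{1+2vt}
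\ \le\ -\frac{p'(t)}{p(t)}\ \le\ T+2(u+v)\ .
\label{rate}
\end{equation}
By Jensen's inequality the left side is at least $T'/(1+2\bar Tt)$. The bounds~(\ref{main}) then follow from (A) and from (B) with $r=T'$ and $\theta=2\bar T$. (For $T'\le4\bar T$ the lower bound is trivial.) We prove the two halves of Eq.~(\ref{rate}) in turn.

\paragraph{Lower bound on the decay rate} We choose
\[
X=\frac{D_V+2uvJ\,D_x}{1+2uvt}\ .
\]
Then $Xt=J$ and all $j_i$ are positive. Since $x_i\le2t$, Eq.~(\ref{loss}) gives
\begin{equation}
-X\ln F\ge J\sum_c\frac{T_c}{1+2T_ct}\ .
\label{low1}
\end{equation}
We compute the divergence from Eqs.~(\ref{div1}) and (\ref{div2}), using $xV'=V(g_u+g_v-g_1)$ and $V(g_u-g_1)=(1-u)x^2gg_u$. The result is
\begin{equation}
\begin{split}
-(1+2uvt)\dv X={}&\tau\big(V\{2uv+u(1-v)g_u+v(1-u)g_v\}\big)\\
&+2uv\,(Jn_1-n_un_v)\\
&+u(1-u)\big\{2nn_u-v\,\tau(x^2gg_u)\big\}\\
&+v(1-v)\big\{2nn_v-u\,\tau(x^2gg_v)\big\}\ .
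\end{split}
\label{low2}
\end{equation}
The second line is nonnegative by Chebyshev's sum inequality, applied with the weights $t_ig_1(x_i)$ to the nondecreasing functions $(1+x)g_u$ and $(1+x)g_v$. The third line is nonnegative because
\[
\tau(x^2gg_u)\le2\sum_{i=1,2}t_i^2\,g(x_i)g_u(x_i)\le2nn_u\ ,
\]
and so is the fourth. In the first line we use $g_w(x_i)\ge g_w(2t)$, the identity $uv+u(1-v)g_u(2t)=(1+2uvt)\,ug_u(2t)$, and the same identity with $u$ and $v$ interchanged. We obtain $-\dv X\ge J\{ug_u(2t)+vg_v(2t)\}$. Together with Eqs.~(\ref{parts}) and (\ref{low1}), that is the left half of Eq.~(\ref{rate}).

\paragraph{Upper bound on the decay rate} Let $G=g(x_1)$ and $\sigma_i=t_i(1+x_i)$, so that $\sigma=\sum_i\sigma_i$ and $J=\sum_i\sigma_ig(x_i)$. We now choose
\[
X=G\,D_{x(1+x)}+2R\,\partial_1\ ,\qquad
R=\sum_{i=0,2}\sigma_i\{g(x_i)-G\}\ge0\ .
\]
Again $Xt=G\sigma+R=J$. The function $(1+x)g_w$ is at least unity for $x>0$ and at most unity for $x<0$. Hence
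\[
\tau\big(x(1+x)g_w\big)=\sigma-w\,\tau\big(x^2(1+x)g_w\big)\le\sigma-wq\ ,
\]
and Eq.~(\ref{loss}) gives $-X\ln F\le TJ-QGq$. The right half of Eq.~(\ref{rate}) thus follows from the two inequalities
\begin{equation}
[Gq]_t\ge0\ ,\qquad -\dv X\le2(u+v)J\ .
\label{two}
\end{equation}

The function $q$ takes both signs, so the first inequality needs another integration by parts. The field $Y=tD_{x(1+x)}-\sigma D_x$ obeys $Yt=0$ and, by Eqs.~(\ref{div1}), $\dv Y=\sigma n_1-q$. Equation~(\ref{parts}) for the field $GY$ reads
\begin{equation}
[Gq]_t=\big[G\,(\sigma n_1+Y\ln G+Y\ln F)\big]_t\ .
\label{tang}
\end{equation}
The Cauchy--Schwarz inequality gives $\sigma n_1\ge t^2$. A channel with $T_c=w$ contributes $w\{\sigma n_w-t\,\tau(x(1+x)g_w)\}$ to $Y\ln F$. That is nonnegative by Chebyshev's inequality with the weights $t_i$, since $1+x$ increases and $g_w$ decreases. Finally, let $\alpha=ug_u(x_1)$ and $\beta=vg_v(x_1)$. Both $\alpha(x_1-x_i)$ and $\beta(x_1-x_i)$ are at most unity, so that
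\[
-Y\ln G=(\alpha+\beta)\,x_1\sum_{i=0,2}t_i(x_1-x_i)\le4t_1(t-t_1)\le t^2\ .
\]
The integrand on the right of Eq.~(\ref{tang}) is therefore nonnegative.

We turn to the second inequality~(\ref{two}). With $k=1/\{x_1(1+x_1)\}$ we have
\begin{gather}
-\dv X=2(\alpha+\beta)\,G\,(\sigma_1-\sigma_0-\sigma_2)-2R\,\partial_1\ln\mu\ ,\nonumber\\
\partial_1\ln\mu=\frac1{x_1-x_2}-\frac2{x_1-x_0}-\frac1{2x_1}-\frac1{2(1+x_1)}
\ge\frac k2-\frac2{x_1-x_0}\ .
\label{dmu}
\end{gather}
For $i=0$ or $2$ put $y=x_1-x_i$, so that $y\le x_1-x_0\le1+x_1$. Then
\[
G/g(x_i)=(1-\alpha y)(1-\beta y)=1-my\ ,\qquad m=\alpha+\beta-\alpha\beta y\ ,
\]
with $0\le m\le\alpha+\beta$. It follows that $-\dv X\le\sum_i\sigma_ig(x_i)\,b_i$, where $b_1=2(\alpha+\beta)$ and
\[
b_i=2(\alpha+\beta)-4\alpha\beta y+my\,(2\alpha+2\beta-k)\ ,\qquad i=0,2\ .
\]
It remains to show that $b_i\le2(u+v)$. Since $\alpha\le u$ and $\beta\le v$, that is clear for $i=1$, and also for $i=0,2$ if $2\alpha+2\beta\le k$. Otherwise we replace $m$ by $\alpha+\beta$ and obtain
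\[
b_i\le\alpha\{2+y(2\alpha-k)\}+\beta\{2+y(2\beta-k)\}\ .
\]
We claim that the first term is at most $2u=\alpha(2+2ux_1)$, and may assume $2\alpha>k$. The inequality $2\alpha\le1/x_1+2\alpha^2x_1^2$ holds for $x_1\le1/2$ because $\alpha\le1$. It holds for $x_1\ge1/2$ because its right side is at least $2\alpha\sqrt{2x_1}$. Hence
\[
y(2\alpha-k)\le2\alpha x_1+2\alpha-1/x_1\le2\alpha x_1(1+\alpha x_1)\le2ux_1\ ,
\]
as claimed. The second term is likewise at most $2v$. That completes the proof of Eqs.~(\ref{rate}) and (\ref{main}).

\paragraph{The leading correction} The functions in Eq.~(\ref{second}) are
\begin{equation}
\begin{split}
\kappa_1(T)&=1+\int_0^\infty 2e^{-s}(1-\cos s)\,K(s/T)\,\dd s\ ,\\
\kappa_2(T)&=1+\int_0^\infty e^{-s}\Big(1+\frac{\sin s-\cos s}2\Big)K(s/T)\,\dd s\ .
\end{split}
\label{kappa}
\end{equation}
Both weights multiplying $K$ are probability densities. Thus $\kappa_1$ and $\kappa_2$ decrease from $2$ for isolated resonances ($T\to0$) to $1$ in the Ericson regime.

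To prove Eq.~(\ref{second}) we put $\eta=T_{\max}/T$ and $s=Tt$. All implied constants below are absolute. Equation~(\ref{main}) shows that $\xi=\gamma/T$ obeys $|\xi-1|\le4\eta$. That settles the case $\eta>1/8$, and we assume $\eta\le1/8$.

For $\eta s\le1/4$ we have $|T_cx_i|\le1/2$. The quantity $s+\ln F=\sum_c\tau\big(T_cx-\ln(1+T_cx)\big)$ then equals $Qq/2+O(\eta^2s^3)$ and is at most $Qt^2\le\eta s^2\le s/4$. Also $J=\sigma-(u+v)\tau(x^2(1+x))+O(\eta^2s^2)\,\sigma$. Multiplying the two expansions and using $[\sigma]_t^0=1$, we find
\begin{gather}
p(t)=e^{-s}\{1-B(t)\}+O\big(\eta^2(s^2+s^4)e^{-3s/4}\big)\ ,\label{exp}\\
B(t)=(u+v)A(t)-\tfrac12Q\,[q\sigma]^0_t\ ,\qquad A(t)=\big[\tau(x^2(1+x))\big]^0_t\ .\nonumber
\end{gather}
Here $|A|\le2t$ and $|[q\sigma]_t^0|\le2t^2$, so that $B=O(\eta(s+s^2))$. We apply Eq.~(\ref{parts}) with $F=1$ to the fields $D_{x^2(1+x)}$ and $qD_{x(1+x)}$. That gives $A'=1+K$ and $\dd[q\sigma]^0_t/\dd t=2A$, and therefore
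\begin{equation}
B'(t)=(u+v)\{1+K(t)\}-Q\int_0^t\{1+K(t')\}\,\dd t'\ .
\label{B}
\end{equation}
At short and at long times the resulting first--order term agrees with the approximation of Ref.~\cite{Eri13}.

For $\eta s>1/4$, Eq.~(\ref{rate}) gives $p\le(1+2\eta s)^{-1/(2\eta)}$. The integrals of $p$ and of $e^{-s}|1-B|$ over that range of $s$ are thus exponentially small in $1/\eta$. It follows that, uniformly in $\omega$,
\[
T\hat p(\omega)=\frac1{1+i\omega/T}-\int_0^\infty e^{-s(1+i\omega/T)}B(s/T)\,\dd s+O(\eta^2)\ .
\]
Equation~(\ref{def}) states that $|(1+i)T\hat p(\gamma)|=T\hat p(0)$. Since $(1+i)T\hat p(\gamma)=1+O(\eta)$, its modulus equals its real part up to $O(\eta^2)$. To the same accuracy we may put $\xi=1$ in the term containing $B$. We obtain
\[
\frac{\xi-1}2=-\int_0^\infty e^{-s}(\cos s+\sin s-1)\,B(s/T)\,\dd s+O(\eta^2)\ .
\]
The factor multiplying $B$ is the derivative of $e^{-s}(1-\cos s)$. Hence
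\[
\gamma-T=2\int_0^\infty e^{-s}(1-\cos s)\,B'(s/T)\,\dd s+O(T\eta^2)\ .
\]
We insert Eq.~(\ref{B}) and integrate the term proportional to $Q$ by parts once more. That yields Eq.~(\ref{second}).

\paragraph{Optimality of the constants} Take $u=v=\eta T$ and divide the rest of $T$ among so many equal channels that $Q\le3u^2$. Then $\bar T=O(\eta u)$, and Eq.~(\ref{second}) gives $(\gamma-T)/(u+v)=\kappa_1(T)+O(\eta)$. We let $\eta\to0$ and afterwards $T\to0$ or $T\to\infty$. The limits are $2$ and $1$, so both coefficients of $T_a+T_b$ in Eq.~(\ref{main}) are optimal. Next take $u=v=\eta^2T$ and all other coefficients equal to $\eta T$. Then $(\gamma-T')/\bar T=-2\kappa_2(T)+O(\eta)$, which tends to $-4$ as $\eta$ and $T$ tend to zero. That completes the proof of (i).

\paragraph{Failure of the Weisskopf estimate} Suppose that $T'/\bar T\ge\nu>2$. The function $p_0=(1+2T't/\nu)^{-\nu/2}$ is integrable, and by Eq.~(\ref{rate}) the ratio $p/p_0$ does not increase. The mean of a nondecreasing function is therefore no larger with the weight $p$ than with the weight $p_0$. Since $1-\cos\gamma t\le\min(2,\gamma t)$, we have
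\[
1-\frac1{\sqrt2}\le1-\frac{{\rm Re}\,\hat p(\gamma)}{\hat p(0)}
\le\frac{\int_0^\infty\min(2,\gamma t)\,p_0\,\dd t}{\int_0^\infty p_0\,\dd t}\ .
\]
The right side depends only on $\nu$ and $\gamma/T'$ and tends to zero with $\gamma/T'$. Hence $\gamma\ge c_\nu T'\ge c_\nu T$.

Now fix $T\le2$ and take four channels, with $u=v$ and the other two coefficients equal to $T/2-u$. Since $p$ decreases from unity to zero, $|\omega\hat p(\omega)|\le2$, and so $\gamma\le2\sqrt2/\hat p(0)$. As $u\to0$, the integrand of $\hat p(0)=\int\mu FJ\,\dd^3x$ tends to a positive function that falls off only like $1/x_1$ at fixed $x_0,x_2$. By Fatou's lemma $\hat p(0)\to\infty$, and thus $\gamma\to0$. That proves (iii). The failure is caused by the algebraic decay at long times~\cite{Har92} and is the extreme form of case III of Ref.~\cite{Die11}.

\paragraph{Elastic scattering} For $a=b$ we have $p=[J+Z]_t$ with $Z=(1-u)n_u^2$. The proof of Eq.~(\ref{rate}) applies without change to the function $[J]_t$, with $v=u$. For the other term we note that $J=n_u+(1-u)\tau(x^2g_u^2)$ and $\tau(x^2g_u^2)\ge-n_u^2$. Since also $(1-u)n_u\le t$, we have
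\begin{equation}
Z/t\le n_u\le J+Z\ .
\label{Z}
\end{equation}

The field $X=2Z\partial_1$ obeys $Xt=Z$ and $-X\ln F\le TZ$. Because $\partial_1Z\ge0$ and $x_1-x_0\ge t$, Eq.~(\ref{dmu}) gives $-\dv X\le4Z/t$. Therefore
\[
-p'\le(T+4u)[J]_t+T[Z]_t+4p\le(T+8)\,p\ ,
\]
and (A) gives $\gamma\le T+8$.

The field $X=(Z/t)D_x$ also obeys $Xt=Z$. From $\tau(xg_u^2)/n_u\le g_u(x_0)\le1+un_u$ and $un_u\le n_1$ we find
\[
\dv X=\frac Zt\Big(\frac{2\tau(xg_u^2)}{n_u}-1-n_1\Big)\le\frac Zt\,(1+un_u)\ .
\]
Channel $a$ contributes $-un_uZ/t$ to $X\ln F$, and the other channels together contribute at most $-(T-u)Z/(1+2t)$. By Eq.~(\ref{Z}), $(1+2t)Z/t\le3(J+Z)$. Adding the bound for $[J]_t$, we obtain $-p'/p\ge(T-4)/(1+2t)$. For $T>8$, (B) now gives $\gamma>T-8$, and for $T\le8$ that inequality is trivial. This proves (iv). We do not claim that the constant $8$ is optimal.

\paragraph{Comparison with the numerical findings} For $a\ne b$ and $\Lambda$ equal transmission coefficients, Eqs.~(\ref{main}) and (\ref{second}) become
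\[
1-\frac2\Lambda<\frac{\Gamma_{\rm corr}}{\Gamma_{\rm W}}\le1+\frac4\Lambda\ ,\qquad
\frac{\Gamma_{\rm corr}}{\Gamma_{\rm W}}=1+\frac{2(\kappa_1-\kappa_2)}\Lambda+O(\Lambda^{-2})\ .
\]
The term of order $1/\Lambda$ vanishes both for $T\to0$ and for $T\to\infty$. That cancellation is consistent with the particularly small deviations found for equal coefficients in Ref.~\cite{Die11}. For many coefficients spread uniformly over $(0,T_{\max})$ we have $Q/T\simeq2T_{\max}/3$. In either limit of $T$ the mean corrections in cases I, II and III are then proportional to $-1$, $2$ and $-4$. These are the signs and the order of sizes reported there for large $\Lambda$. For a resonator with two equal antennas and infinitely many weak absorptive channels of total transmission $T_{\rm abs}$, Eq.~(\ref{main}) shows that $\Gamma_{\rm corr}>\Gamma_{\rm W}$ whenever $T_{\rm abs}>4T_a$. The microwave data analyzed in Ref.~\cite{Die11} show a deviation of that sign.

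We conclude that for inelastic scattering the error of the Weisskopf estimate never exceeds $(2/\pi)\,d\,T_{\max}$, and that the factor $2/\pi$ is the best possible. The relative accuracy is controlled by the share $T_{\max}/T$ of the strongest channel, irrespective of the overlap of the resonances. For two or three channels the interval~(\ref{main}) is wide, and a precise value still requires numerical integration. All our results are consequences of the two--point formula~(\ref{vwz}). Their extension to cross--section correlations relies on the approximations of Ref.~\cite{Die10} and is not proved here.

\end{document}
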